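\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,microtype,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}

\newcommand*\N{\mathbb{N}}
\newcommand*\D{\mathbb{D}}
\newcommand*\Nn{\mathrm{N}}
\newcommand*\dd{\mathrm{d}}
\newcommand*\tp{\mathrm{tp}}
\newcommand*\cov{\mathrm{cov}}
\newcommand*\Vol{\mathrm{Vol}}
\newcommand*\uu{\mathfrak{u}}
\newcommand*\lang{\mathtt{L}}
\newcommand*\CC{\mathcal{C}}

\title{On Lie models of metric approximate subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an ultraproduct of symmetric subsets of metric groups whose discretisation numbers, at infinitely many scales, grow by a bounded factor under products. Hrushovski and Rodr\'{\i}guez Fanlo proved that, modulo infinitesimals, the group generated by $X$ has a Lie model. We give a short proof of their theorem. The discretisation numbers induce an invariant volume on the quotient by the infinitesimals, and with this volume Sanders' argument for finite sets applies with no reference to the metric. Beyond elementary model theory, we quote only Weil's completion theorem and the Gleason--Yamabe Theorem.
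\end{abstract}

\maketitle

\section*{Introduction}
Approximate subgroups and their rough variants go back to Tao \cite{tao}. Let $T$ be a subset of a group with $1\in T$. Sets $Y$ and $Z$ are \emph{$(k,T)$-roughly commensurable} when $k$ translates of $ZT$ cover $Y$ and $k$ translates of $YT$ cover $Z$. A symmetric set $Y$ for which this holds with $Z=Y^2$ is a \emph{$(k,T)$-rough approximate subgroup}. One drops $k$ when its value is irrelevant, and both $T$ and the word ``rough'' when $T=\{1\}$.

Hrushovski \cite{hrushovski} attached a Lie group to every ultraproduct of finite $k$-approximate subgroups, and the classification of Breuillard, Green and Tao \cite{bgt} starts from there. Hrushovski and Rodr\'{\i}guez Fanlo \cite{hr} extended the construction to \emph{metric groups}, that is, groups carrying a left invariant metric. The role of cardinality is then played by $\Nn_r(Y)$, the largest number of points of $Y$ at mutual distances greater than $r$.

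The purpose of this note is to give a simpler proof of their main result, \cite[Theorem 20]{hr}. We prove all of it in Theorem \ref{t:main}. For metrics which are also right invariant, its principal assertion is the following; Lie models are defined in Section \ref{s:prelim}.

\begin{theo}[Metric Lie Model]\label{t:easy}
Fix $k\in\N$. For each $m\in\N$, let $X_m$ be a symmetric subset of a group $G_m$ with a bi-invariant metric, and let $r_{0,m},\ldots,r_{m,m}>0$ satisfy $2r_{i,m}\leq r_{i-1,m}$ and
\[\Nn_{r_{i,m}}(X_m^9)\leq k\cdot\Nn_{9r_{i,m}}(X_m)<\infty.\]
Let $(G^*,X)$ be a non-principal ultraproduct, $D_i$ the ultraproduct of the closed balls of radius $r_{i,m}$ about the identity, and $T=\bigcap_iD_i$. Then $\langle X\rangle T$ has a connected Lie model $\pi\colon H\to L=H/K$ with $T\trianglelefteq K\subseteq X^4T$ such that
\begin{enumerate}[label={\textnormal{(\arabic*)}},wide]
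\item $H\cap X^4T$ is commensurable to $X^2T$,
\item $H$ is generated by $H\cap X^4T$, and
\item $\pi(H\cap X^4)$ is a compact neighbourhood of $1$ in $L$.
\end{enumerate}
\end{theo}

The statement in \cite{hr} is slightly weaker. It has $X^8$ instead of $X^4$ in the bound for $K$ and in (2), and it requires an expansion of the language.

We know of two earlier proofs. The original one turns the discretisation numbers into an ideal, with the help of counting measures that live in an auxiliary language. It then appeals to the Stabilizer Theorem and the Rough Lie Model Theorem for piecewise hyperdefinable groups of \cite{rf}.

The second proof, by Rodr\'{\i}guez Fanlo and Wagner \cite{rw}, is the closest to ours. It adapts the method of Sanders \cite{sanders} and Massicot--Wagner \cite{mw} to set functions which are additive only on well separated sets. Every multiplication then costs a further thickening. So one has to minimise several functionals simultaneously, one for each depth of thickening, repeat this at every scale and for every definable approximation, and intersect the resulting sets using Ramsey's Theorem. Definability comes from a recursively defined hierarchy of thickness conditions, and the passage to a Lie group is again quoted from \cite{rf}. That paper also proves a theorem on abstract rough measures, which we do not address. It does not prove the near-subgroup assertion of \cite[Theorem 20]{hr}.

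Here the thickenings are removed before Sanders' argument begins. We show that the discretisation numbers converge to a finite left invariant volume on the type-definable subsets of $\langle X\rangle T/T$, and that this volume satisfies Bonferroni's inequality exactly (Proposition \ref{p:volume}). After that the metric plays no part, and a single minimisation is enough (Proposition \ref{p:sanders}). To make the outcome type-definable we take a closure in the space of types, which replaces the recursion of \cite{mw,rw}. The sets so obtained form a base for a locally precompact group topology, to whose completion the Gleason--Yamabe Theorem applies. Both earlier proofs rely on that theorem too. No result of \cite{hr,rf,rw,mw} is assumed.

Several of the ingredients are borrowed, although we prove them all. Lemma \ref{l:bonferroni} is a weak form of \cite[Lemma 4]{rw}, the count in Lemma \ref{l:scales}(2) is essentially that of \cite[Lemma 9]{hr}, and Lemma \ref{l:ruzsa} is Ruzsa's covering argument. The volume imitates the classical construction of Haar measure from a content, and the proof that it is finite uses the idea of the Generic Set Lemma \cite[Theorem 2.1]{rf}. The minimisation is due to Sanders. The idea of performing it over a definably enlarged family of sets is due to Massicot and Wagner; see \cite{hkp,rfnote} for other versions of their method. A completion is used to produce the locally compact group already in \cite{bgt}.

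\medskip

Section \ref{s:disc} contains two counting lemmas. Section \ref{s:prelim} fixes the setting and states the two theorems that we quote. In Section \ref{s:volume} we construct the volume and run Sanders' argument. The main theorem is stated in full and proved in Section \ref{s:main}.

\subsection*{Notations}
\begin{itemize}[wide,itemsep=2pt]
\item $YZ$ is the set of products $yz$ with $y\in Y$ and $z\in Z$, and $Y^n$ is the product of $n$ copies of $Y$. A set $Y$ is \emph{symmetric} when $1\in Y=Y^{-1}$. Translates are on the left unless we say otherwise.
\item Definable sets may involve parameters. For countable $B$, a set is \emph{$\bigwedge_B$-definable} if it is an intersection of $B$-definable sets. It is \emph{$\bigwedge_\omega$-definable} if this holds for some countable $B$. A type is identified with its set of realisations.
\end{itemize}

\section{Discretisation numbers}\label{s:disc}
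In this section we fix a metric group with metric $\dd$, and write $\D_r$ for the closed ball of radius $r>0$ about $1$. Thus $Y\D_r$ consists of the points within distance $r$ of some point of $Y$. A set is \emph{$r$-separated} when its points are at mutual distances greater than $r$, and $\Nn_r(Y)\in\N\cup\{\infty\}$ is the supremum of the sizes of the finite $r$-separated subsets of $Y$. This number decreases with $r$. As a function of $Y$, it is increasing, subadditive and invariant under translations. We write $\Nn^\cov_r(Y/Z)$ for the least number of closed balls of radius $r$ with centres in $Z$ needed to cover $Y$.

\begin{lem}\label{l:bonferroni}
For any sets $Y_1,\ldots,Y_p$,
\[\sum_a\Nn_r(Y_a)\leq\Nn_r\Big(\bigcup_aY_a\Big)+\sum_{a<b}\Nn_r(Y_a\D_r\cap Y_b).\]
\end{lem}
\begin{proof}
Take a finite $r$-separated set $Z_b\subseteq Y_b$ for each $b$. For every $a<b$, delete from $Z_b$ the points lying in $Y_a\D_r$; there are at most $\Nn_r(Y_a\D_r\cap Y_b)$ of them. The remaining sets are disjoint and their union is $r$-separated.
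\end{proof}

The second part of the next lemma is needed only for the near-subgroup assertion.

\begin{lem}\label{l:scales}
Let $X$ be symmetric with $\Nn_r(X^9)\leq k\cdot\Nn_{9r}(X)<\infty$. Then:
\begin{enumerate}[label={\textnormal{(\arabic*)}},wide]
\item $\Nn_{2r}(X^9\D_{r/2})\leq k\cdot\Nn_{2r}(X)$.
\item $\Nn_{2r}(Y)\leq\Nn_r^\cov(Y/X^3)\leq k\cdot\Nn_{2r}(Y)$ for every $Y\subseteq X^3$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If each point of a $2r$-separated set is moved by at most $r/2$, the result is an $r$-separated set of the same size. So the left-hand side is at most $\Nn_r(X^9)$.

(2) The first inequality holds because a ball of radius $r$ has diameter at most $2r$. The balls of radius $s$ about a maximal $s$-separated subset of $Y$ cover $Y$. Hence $\Nn_r^\cov(Y/X^3)\leq\Nn_r(Y)$, and $Y$ is covered by $\Nn_{2r}(Y)$ balls $y\D_{2r}$ with $y\in Y$. It remains to see that an $r$-separated set $W\subseteq Y\cap y\D_{2r}$ has at most $k$ points. Let $Z\subseteq X$ be $9r$-separated of size $\Nn_{9r}(X)$. The sets $zy^{-1}W\subseteq X^7\cap z\D_{2r}$, for $z\in Z$, are $r$-separated and more than $5r$ apart. Therefore $|Z||W|\leq\Nn_r(X^9)\leq k|Z|$.
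\end{proof}

\section{Preliminaries on ultraproducts and Lie models}\label{s:prelim}
For the rest of the paper, fix $l\in\N$, a sequence $k=(k_i)_{i\in\N}$ of natural numbers, and what \cite{hr} calls an \emph{$l$-Lipschitz sequence of growth $k$ in doubling scales}. This consists, for each $m\in\N$, of a metric group $G_m$, a symmetric set $X_m\subseteq G_m$ and positive reals $r_{0,m},\ldots,r_{m,m}$ such that
\begin{enumerate}[label={(\roman*)},wide]
\item right translations by elements of $X_m$ are $l$-Lipschitz on $\D_{r_{0,m}}$,
\item $2r_{i,m}\leq r_{i-1,m}$ for $1\leq i\leq m$, and
\item $\Nn_{r_{i,m}}(X_m^9)\leq k_i\cdot\Nn_{9r_{i,m}}(X_m)<\infty$ for $i\leq m$.
\end{enumerate}
Put $r_{i,m}=r_{m,m}$ for $i>m$. Regard the $G_m$ as structures in any countable language $\lang$ that contains the group operations and predicates for $X_m$ and for each ball $\D_{r_{i,m}}$. Let $\uu$ be a non-principal ultrafilter on $\N$, and let $G^*$, $X$ and $D_i$ be the ultraproducts of the $G_m$, $X_m$ and $\D_{r_{i,m}}$. Every definable set $Y\subseteq G^*$ is likewise an ultraproduct of sets $Y_m\subseteq G_m$.

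The structure $G^*$ is $\aleph_1$-saturated. The words ``by saturation'' mostly refer to the following standard consequences. If a definable set contains the intersection of a decreasing sequence of $\bigwedge_\omega$-definable sets, then it contains one of its terms. Projections and products of sets commute with such intersections. The $\bigwedge_B$-definable conditions are closed under conjunctions, finite disjunctions, and both quantifiers over $B$-definable sets.

Let $T=\bigcap_iD_i$; this is the set denoted $o_r(1)$ in \cite{hr}. Each $D_i$ is symmetric and $D_{i+1}^2\subseteq D_i$, so $T$ is a subgroup. Since $\dd(x^{-1}tx,1)=\dd(tx,x)$ in $G_m$ and $l\leq 2^l$, conditions (i) and (ii) give $x^{-1}D_{i+l}\,x\subseteq D_i$ for $x\in X$. Hence $T$ is normal in the group
\[\Gamma\coloneqq\langle X\rangle T=\bigcup_nX^nT.\]
Let $\CC$ be the family of $\bigwedge_\omega$-definable sets $V$ such that $V=VT\subseteq X^nT$ for some $n$. These are the preimages of what \cite{hr} calls the $\bigwedge_\omega$-definable subsets of $\Gamma/T$. The family $\CC$ is closed under finite unions, countable intersections, products, inverses, and translations by $\Gamma$ on either side. A set $Z=ZT\subseteq\Gamma$ is \emph{piecewise $\bigwedge_\omega$-definable} if $Z\cap V\in\CC$ for all $V\in\CC$.

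A \emph{Lie model} of $\Gamma$ (with kernel containing $T$) is a quotient map $\pi\colon H\to L=H/K$, with $T\leq K\trianglelefteq H\leq\Gamma$, such that
\begin{enumerate}[label={(L\arabic*)},wide]
\item $K\in\CC$, and $K$ has bounded index in $\Gamma$,
\item $H$ and $\Gamma\setminus H$ are piecewise $\bigwedge_\omega$-definable, and
\item $L$ is a Lie group for the \emph{logic topology}, in which $C\subseteq L$ is closed exactly when $\pi^{-1}(C)$ is piecewise $\bigwedge_\omega$-definable.
\end{enumerate}
As usual, bounded index amounts to saying that each $X^nT$ is covered by finitely many translates of any definable superset of $K$. The topology in (L3) is the global logic topology of \cite{hr}: further parameters in a more saturated model cannot refine it, because a compact topology is never strictly finer than a Hausdorff one.

We say that $X/T$ is a \emph{near-subgroup} if there is an ideal $\mu\subseteq\CC$, invariant under translations by $\Gamma$ and with $XT\notin\mu$, which has the following properties. Here $V(c)\in\CC$ is defined by a partial type with a countable tuple $c$ of parameters.
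\begin{enumerate}[label={(N\arabic*)},wide]
\item \emph{Invariance.} Whether $V(c)\in\mu$ depends only on $\tp(c)$.
\item \emph{Local atomicity.} If $V(c)\notin\mu$, then $\tp(x/c)T\notin\mu$ for some $x\in V(c)$.
\item \emph{The $S_1$ property.} If $(c_a)_{a\in\N}$ is indiscernible, $V(c_0)\subseteq X^3T$ and $V(c_0)\notin\mu$, then $V(c_0)\cap V(c_1)\notin\mu$.
\end{enumerate}
This notion depends on $\lang$. The \emph{associated language} of \cite{hr} is obtained by adding predicates which make the functions
\[\lambda_i(Y)=\lim_{m\to\uu}\frac{\Nn^\cov_{r_{i,m}}(Y_m/X_m^3)}{\Nn^\cov_{r_{i,m}}(X_m^3/X_m^3)}\qquad(Y\subseteq X^3\text{ definable})\]
definable. All we use about it is that $\lambda_i(Y(c))$ depends only on the formula $Y$ and on $\tp(c)$.

\medskip

We quote two classical theorems. A subset of a topological group is \emph{precompact} if it is covered by finitely many translates of each neighbourhood of $1$.

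\begin{theo}[Weil \cite{weil}; see also \cite{cl}]\label{t:weil}
A Hausdorff topological group with a precompact neighbourhood of $1$ embeds as a dense topological subgroup of a locally compact Hausdorff group.
\end{theo}

\begin{theo}[Gleason--Yamabe; see {\cite[Theorem 1.1.13]{taobook}}]\label{t:gy}
Let $\Lambda$ be a locally compact Hausdorff group and $W$ an open neighbourhood of $1$. There are an open subgroup $\Lambda'\leq\Lambda$ and a compact normal subgroup $N\trianglelefteq\Lambda'$ contained in $W$ such that $\Lambda'/N$ is a Lie group.
\end{theo}

\begin{coro}\label{c:lie}
Let $U$ be a precompact neighbourhood of $1$ in a topological group, not necessarily Hausdorff. There are an open subgroup $H$, a connected Lie group $L$, a continuous homomorphism $\pi\colon H\to L$ with dense image, and an open neighbourhood $O$ of $1$ in $L$ with $\pi^{-1}(O)\subseteq U$.
\end{coro}
\begin{proof}
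Apply Theorem \ref{t:weil} to the quotient by the closure of $\{1\}$, and let $\iota$ be the resulting homomorphism to a locally compact group $\Lambda$. Choose an open $W\ni1$ with $\iota^{-1}(W^2)\subseteq U$ and apply Theorem \ref{t:gy}. The identity component of a Lie group is open, so after shrinking $\Lambda'$ we may assume that $L=\Lambda'/N$ is connected. Let $H=\iota^{-1}(\Lambda')$, and let $O$ be the image of $W\cap\Lambda'$ in $L$.
\end{proof}

\section{Building a volume}\label{s:volume}
\subsection{Limits of discretisation numbers}
For definable $Y\subseteq G^*$, define in $[0,\infty]$
\[\nu_i(Y)=\lim_{m\to\uu}\frac{\Nn_{2r_{i,m}}(Y_m)}{\Nn_{2r_{i,m}}(X_m)},\qquad\nu(Y)=\lim_{i\to\uu}\nu_i(Y).\]
These functions are increasing, subadditive and invariant under translations, and they take the values $0$ at $\emptyset$ and $1$ at $X$. By {\L}o\'{s}'s Theorem, Lemmas \ref{l:scales}(1) and \ref{l:bonferroni} give, for definable sets,
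\begin{gather}
\nu_i(Y)\leq k_i\qquad\text{if }Y\subseteq X^9T,\label{e:bound}\\
\sum_a\nu_i(Y_a)\leq\nu_i\Big(\bigcup_aY_a\Big)+\sum_{a<b}\nu_i(Y_aD_j\cap Y_b)\qquad\text{if }j<i.\label{e:rough}
\end{gather}
For \eqref{e:bound} we used $T\subseteq D_{i+1}$, and for \eqref{e:rough} that $2r_{i,m}\leq r_{j,m}$ when $m\geq i$.

\emph{For the rest of this section, $k$ is constant.} Then $\nu$ satisfies \eqref{e:bound} with the bound $k$, and it satisfies \eqref{e:rough} for every $j$.

\begin{lem}\label{l:ruzsa}
There is $\Delta\subseteq X^4$ with $|\Delta|\leq k$ and $X^4\subseteq\Delta X^2T$. Consequently, $X^{n+2}T\subseteq\Delta^nX^2T$ for all $n$.
\end{lem}
\begin{proof}
Suppose $x_1,\ldots,x_p\in X^4$ and the sets $x_aXT$ are pairwise disjoint. By saturation there is $j$ with $x_aXD_j\cap x_bX=\emptyset$ for all $a<b$, so $p\leq\nu(X^5)\leq k$ by \eqref{e:rough} and \eqref{e:bound}. Let $\Delta$ be a maximal such family. For $x\in X^4$, the set $xXT$ meets some $x_aXT$, so $x\in x_aX^2T$. The last assertion follows by induction, as $T$ is normal.
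\end{proof}

Call $S\in\CC$ \emph{generic} if each member of $\CC$ is covered by finitely many translates of $S$ by elements of $\Gamma$. By Lemma \ref{l:ruzsa}, it is enough that $X^2$ be so covered.

\subsection{The volume}
For $V\in\CC$, put
\[\Vol_n(V)=\inf\{\nu(Y): Y\supseteq V\cap X^n\text{ definable}\},\qquad\Vol(V)=\lim_{n\to\infty}\Vol_n(V).\]
The limit is increasing. We cut down to $X^n$ because $\nu$ may be infinite on every $D_j$. Letting $n$ grow restores the invariance under translations.

\begin{prop}\label{p:volume}
The function $\Vol$ on $\CC$ is increasing, subadditive, invariant under translations by $\Gamma$, and finite. Moreover $\Vol(\emptyset)=0$, $\Vol(XT)\geq1$, and for all $V_1,\ldots,V_p\in\CC$,
\begin{equation}\label{e:exact}
\sum_a\Vol(V_a)\leq\Vol\Big(\bigcup_aV_a\Big)+\sum_{a<b}\Vol(V_a\cap V_b).
\end{equation}
\end{prop}
\begin{proof}
Monotonicity, subadditivity and the assertions about $\emptyset$ and $XT$ are inherited from $\nu$. For $g\in X^q$ we have $gV\cap X^n\subseteq g(V\cap X^{n+q})$, so $\Vol_n(gV)\leq\Vol_{n+q}(V)$. The same applies to $g^{-1}$, and $tV=V$ for $t\in T$. This proves invariance.

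For finiteness, by Lemma \ref{l:ruzsa} it suffices to show that $\Vol_n(X^2T)\leq k$ for all $n$. Cover $X^n$ by finitely many translates of $X^2T$. Those which meet $X^2T$ lie in $X^6T$. By saturation, the others miss $X^2D_j$ for some $j$. So the definable set $X^2D_j\cap X^n$ lies in $X^6T$, and \eqref{e:bound} applies to it.

It is enough to prove \eqref{e:exact} for each $\Vol_n$. Take definable sets $Y\supseteq X^n\cap\bigcup_aV_a$ and $Y_{ab}\supseteq X^n\cap V_a\cap V_b$. Since $V_aT=V_a$,
\[(V_a\cap X^n)T\cap(V_b\cap X^n)\subseteq Y_{ab}.\]
By saturation, there are $j$ and definable sets $Y_a$ with $V_a\cap X^n\subseteq Y_a\subseteq Y$ and $Y_aD_j\cap Y_b\subseteq Y_{ab}$ for all $a<b$. Now \eqref{e:rough} gives $\sum_a\Vol_n(V_a)\leq\nu(Y)+\sum_{a<b}\nu(Y_{ab})$. Take the infimum over $Y$ and the $Y_{ab}$.
\end{proof}

\subsection{Sanders' argument}
The metric is not needed in this step.

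\begin{prop}\label{p:sanders}
Let $A\in\CC$ be symmetric with $\Vol(A)>0$. Then there is a symmetric generic $S\in\CC$ with $S^8\subseteq A^4$.
\end{prop}
\begin{proof}
For finite tuples $g$ of elements of $X^4$, define $A_g\in\CC$ by $A_\emptyset=A$ and $A_{(g,h)}=A_g\cap hA_g$. Put $t_0=\Vol(A)$. Given $t_n>0$, choose an integer $p_n\geq2$ with $p_nt_n\geq\Vol(X^2A)+1$, and put $t_{n+1}=p_n^{-2}$. Let $P_n$ be the set of $n$-tuples $g$ with $\Vol(A_g)\geq t_n$.

If $g\in P_n$ and $x_1,\ldots,x_{p_n}\in X^2$, then \eqref{e:exact}, applied to the sets $x_aA_g\subseteq X^2A$, gives
\[\sum_{a<b}\Vol(A_g\cap x_a^{-1}x_bA_g)\geq1.\]
Hence $(g,x_a^{-1}x_b)\in P_{n+1}$ for some $a<b$.

The sets $P_n$ need not be $\bigwedge_\omega$-definable, so we pass to their closures. Let $A$ be $\bigwedge_B$-definable with $B$ countable, and let $Q_n$ be the intersection of all $B$-definable sets containing $P_n$. Consider the following conditions on an $n$-tuple $g$ from $X^4$:
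\begin{enumerate}[label={(\roman*)},wide]
\item $A_g\neq\emptyset$;
\item for all $x_1,\ldots,x_{p_n}\in X^2$, there are $a<b$ with $(g,x_a^{-1}x_b)\in Q_{n+1}$.
\end{enumerate}
Both are $\bigwedge_B$-definable by saturation, and both hold on $P_n$. Therefore they hold on $Q_n$.

Let $\alpha$ be the infimum of $\Vol(A_gA)$ over $g\in\bigcup_nQ_n$, a set which contains the empty tuple. Choose $n$ and $g\in Q_n$ such that $E=A_gA$ has $\Vol(E)<\alpha+t_0/8$. By (i), $E$ contains a translate of $A$, so $\Vol(E)\geq t_0$. Put
\[R=\{h:(g,h)\in Q_{n+1}\},\qquad S=(R\cup R^{-1}\cup\{1\})T.\]
Then $S\in\CC$ is symmetric. Pick $x_1,x_2,\ldots\in X^2$ with $x_b\notin\bigcup_{a<b}x_aR$ for as long as possible. By (ii) the process stops, so $S$ is generic.

For $h\in\Gamma$, let $\delta(h)=\Vol(E)-\Vol(E\cap hE)$. This function vanishes on $T$ and satisfies $\delta(h^{-1})=\delta(h)$. Applying \eqref{e:exact} to the two subsets $E\cap hE$ and $hE\cap hh'E$ of $hE$, we get $\delta(hh')\leq\delta(h)+\delta(h')$. If $h\in R$, then $E\cap hE$ contains $A_{(g,h)}A$, which has volume at least $\alpha$. Thus $\delta<t_0/8$ on $R$, hence on $S$, and so $\delta<t_0\leq\Vol(E)$ on $S^8$. For $h\in S^8$ it follows that $E\cap hE\neq\emptyset$, so $h\in EE^{-1}\subseteq A^4$.
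\end{proof}

\section{The Metric Lie Model Theorem}\label{s:main}
Here is the full statement. Theorem \ref{t:easy} follows from part (3) with $l=1$.

\begin{theo}[Metric Lie Model]\label{t:main}
Let $(G_m,X_m,r_{i,m})_{i\leq m\in\N}$ be an $l$-Lipschitz sequence of growth $k=(k_i)_{i\in\N}$ in doubling scales, and let $\lang$, $X$, $T$ and $\Gamma$ be as in Section \ref{s:prelim}.
\begin{enumerate}[label={\textnormal{(\arabic*)}},wide]
\item If $\lang$ is the associated language, $X/T$ is a near-subgroup.
\item For constant $k$, the set $X^2$ is a $(k,T)$-rough approximate subgroup.
\item For constant $k$, the group $\Gamma$ has a connected Lie model $\pi\colon H\to L=H/K$ with $T\trianglelefteq K\subseteq X^4T$ such that
\begin{enumerate}[label={\textnormal{(\alph*)}},leftmargin=4em]
\item $H\cap X^4$ is definable and $T$-roughly commensurable to $X^2$,
\item $\pi(H\cap X^4)$ is a compact neighbourhood of $1$ in $L$, and
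\item $H$ is generated by $H\cap X^4T$.
\end{enumerate}
\end{enumerate}
\end{theo}

Parts (2) and (3) do not depend on part (1).

\begin{proof}
(1) Call a definable set $Y$ \emph{negligible} if $\nu_i(Y)=0$ for all large $i$. The negligible sets form a translation invariant ideal which does not contain $X$. By Lemma \ref{l:scales}, we have $k_i^{-2}\nu_i\leq\lambda_i\leq k_i\nu_i$ on definable subsets of $X^3$. Translating by $g^{-1}$, we deduce:
\begin{equation}\label{e:type}
\text{if }Y(c)\subseteq gX^3,\text{ then }\tp(c,g)\text{ determines }\nu_i(Y(c))\text{ up to a factor }k_i^3.
\end{equation}

Say that a $\bigwedge_c$-definable set $V(c)$ is \emph{wide at $g\in\Gamma$} if $V(c)\cap gX^3$ lies in no negligible set. By saturation, this means that $U(c)\cap gX^3$ is not negligible for any finite conjunction $U$ of formulas of the partial type $V$. By \eqref{e:type}, it depends only on $\tp(c,g)$. Let $\mu$ consist of the members of $\CC$ which are wide at no $g\in\Gamma$. This is a translation invariant ideal, it satisfies (N1), and $XT\notin\mu$.

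For (N2), let $V(c)$ be wide at $g$. By saturation, some $x\in V(c)\cap gX^3$ lies outside all the negligible sets definable over $(c,g)$. Then $\tp(x/c)$ is wide at $g$, and hence so is $\tp(x/c)T$.

For (N3), let $(c_a)$ be indiscernible and let $V(c_0)\subseteq X^3T$ be wide at $g$. Note that $g\in X^6T$. Choose $g_a$ with $\tp(c_a,g_a)=\tp(c_0,g)$. Extracting an indiscernible sequence changes neither this type nor $\tp(c_0,c_1)$, so by (N1) we may assume that $(c_a,g_a)_{a\in\N}$ is indiscernible. Suppose that $V(c_0)\cap V(c_1)\in\mu$. Then $V(c_0)T\cap V(c_1)\cap g_1X^3$ lies in a negligible set. By saturation, there are $j$ and a finite conjunction $U$ of formulas of $V$ such that $Y_0D_j\cap Y_1$ is negligible, where
\[Y_a=U(c_a)\cap g_aX^3\subseteq X^9T.\]
As $Y_0$ is not negligible, there is $i>j$ with $\nu_i(Y_0D_j\cap Y_1)=0<\nu_i(Y_0)$. By \eqref{e:type}, we have $\nu_i(Y_a)\geq k_i^{-3}\nu_i(Y_0)$ and $\nu_i(Y_aD_j\cap Y_b)=0$ for all $a<b$. Now \eqref{e:rough} and \eqref{e:bound} give $p\,k_i^{-3}\nu_i(Y_0)\leq k_i$ for every $p\in\N$, which is absurd.

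\medskip
(2) This is Lemma \ref{l:ruzsa}.

\medskip
(3) We first check that the sets $A^4$, with $A\in\CC$ symmetric and generic, form a base of neighbourhoods of $1$ for a group topology on $\Gamma$. The family is closed under conjugation, because a cover $Vg^{-1}\subseteq FA$ with $F$ finite yields $V\subseteq Fg\cdot g^{-1}Ag$. Let $A_1$ and $A_2$ be symmetric and generic. They have positive volume by subadditivity, so Proposition \ref{p:sanders} gives symmetric generic sets $B_1,B_2$ with $B_1^8\subseteq A_1^4$ and $B_2^8\subseteq A_2^4$. In particular $(B_1^4)^2\subseteq A_1^4$. The set $A=B_1^2\cap B_2^2$ is generic, since $g_1B_1\cap g_2B_2\subseteq xA$ whenever $x\in g_1B_1\cap g_2B_2$. It is symmetric and satisfies $A^4\subseteq A_1^4\cap A_2^4$. This verifies the axioms.

In this topology every member of $\CC$ is precompact. By Proposition \ref{p:sanders} applied to $XT$, the set $X^4T$ is a neighbourhood of $1$. Let $\pi\colon H\to L$ and $O$ be given by Corollary \ref{c:lie} for $U=X^4T$, and put $K=\ker\pi$. Fix a decreasing base $(O_n)_{n\in\N}$ of open neighbourhoods of $1$ in $L$ whose closures are compact and lie in $O$. By continuity, there are symmetric generic sets $S_n$ with $S_n^2\subseteq\pi^{-1}(O_n)$. Then $T\subseteq\bigcap_nS_n\subseteq K\subseteq X^4T$.

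\begin{claim}
The sets $\Gamma\setminus H$ and $\pi^{-1}(C)$, for closed $C\subseteq L$, are piecewise $\bigwedge_\omega$-definable. For every $V\in\CC$, the set $\pi(H\cap V)$ is compact.
\end{claim}
\begin{proof}[Proof of the claim]
Let $Z$ be $\Gamma\setminus H$ or $\pi^{-1}(C)$. In either case $\bigcap_nZS_n^2=Z$. Given $V\in\CC$, cover it by finitely many translates of $S_n$, and let $V_n\in\CC$ be the union of those which meet $Z$. Then $Z\cap V\subseteq V_n\subseteq ZS_n^2$. Hence $Z\cap V=V\cap\bigcap_nV_n\in\CC$.

Finitely many translates of $S_0$ by elements of $H$ cover $H\cap V$, so $\pi(H\cap V)$ has compact closure. If $y$ lies in this closure, the sets $V\cap\pi^{-1}(y\overline{O_n})$ form a decreasing sequence of non-empty members of $\CC$. By saturation they have a common point, and $\pi$ maps it to $y$.
\end{proof}

As $T\leq K$, we have $H\cap X^4T=(H\cap X^4)T$. So $\Omega\coloneqq\pi(H\cap X^4)$ is compact by the claim. It contains $\pi(H)\cap O$, which is dense in $O$, and therefore it contains $O$. This proves (b). Since $L$ is connected, $\Omega$ generates $L$. Thus $\pi$ is onto, and (c) follows because $K\subseteq H\cap X^4T$.

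Next we check that $\pi$ is a Lie model. The claim contains (L2). It also shows that $K$ is the decreasing intersection of the sets $\pi^{-1}(\overline{O_n})\in\CC$. So $K\in\CC$, and every definable superset of $K$ contains one of the generic sets $S_n$. This is (L1). For (L3), closed subsets of $L$ are closed in the logic topology by the claim. Conversely, if $\pi^{-1}(C)$ is piecewise $\bigwedge_\omega$-definable, then
\[C\cap\pi(h)\Omega=\pi\big(\pi^{-1}(C)\cap hX^4T\big)\]
is compact for every $h\in H$. As $\pi(h)\Omega$ is a neighbourhood of $\pi(h)$, the set $C$ is closed.

Finally, $H\cap X^4$ and $X^4\setminus H$ are both $\bigwedge_\omega$-definable, so they are definable by saturation. The set $(H\cap X^4)T$ contains $S_0$, so finitely many of its translates cover $X^2$. In the other direction, $H\cap X^4\subseteq\Delta X^2T$ by Lemma \ref{l:ruzsa}. This proves (a).
\end{proof}

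\begin{rmk}
In parts (2) and (3), the growth hypothesis entered only through \eqref{e:bound}, and only for subsets of $X^6T$. They therefore hold under the weaker assumption $\Nn_{r_{i,m}}(X_m^6)\leq k\cdot\Nn_{2r_{i,m}}(X_m)<\infty$.
\end{rmk}

\end{document}
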